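\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage[heightrounded]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate,1]{label=\textup{(\arabic*)},itemsep=0.3em,topsep=0.4em,leftmargin=1cm}

\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\sh}[1]{\langle #1\rangle}
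\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}

\title[The Complexity of the Banff Algorithm]{The Complexity of the Banff Algorithm: Recognizing Banff Quivers is PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Banff algorithm is the standard way to certify that a cluster algebra is locally acyclic.
It supplies the charts from which Pompili and Smertnig compute class groups and factorizations, and they asked for its complexity.
We prove that recognizing Banff quivers, or Louise quivers, is PSPACE-hard, even for bounded arrow multiplicities and strongly connected components of bounded size.
Unless $\NP=\PSPACE$, no implementation of the algorithm runs in polynomial time even along the individual branches of its recursion.
The proof determines all sources in the mutation classes of a family of wild quivers, by classifying the rigid bricks in their cluster categories.
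\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the ring theory of a cluster algebra becomes accessible once the algebra is known to be locally acyclic.
For instance, it is then integrally closed and equal to its upper cluster algebra \cite{M13,M14}.
In practice, local acyclicity is established with Muller's Banff algorithm \cite[\S5]{M13}.
This procedure searches the mutation class of a quiver for a covering pair of vertices, and then calls itself on the two quivers obtained by deleting one of them.
The quivers on which it can succeed are called Banff.
They include the quivers of many marked surfaces \cite{M13} and of Grassmannians \cite{MS16}.
The slightly stronger Louise property underlies the work of Lam and Speyer on the cohomology of cluster varieties \cite{LS22}.

Pompili and Smertnig showed that the class group of a Banff cluster algebra, and the factorizations of its elements, are computable \cite[Theorem 1.1]{PS26}.
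Once the Banff algorithm has delivered a cover, their method reduces these tasks to polynomial factorization.
They asked for the complexity of the remaining step, the Banff algorithm itself \cite[\S7.3]{PS26}.

We know of no earlier hardness result for this problem.
The closest work is that of Soukup \cite{Sou23}, who proved that it is NP-hard to decide whether a mutation class contains a quiver with certain prescribed arrow counts.
On the positive side, mutation-acyclicity is decidable in rank four \cite{AHJL26}.
Banff quivers admit reddening sequences \cite{BM20}, and one might hope that the Banff property is easy to test when a short reddening sequence is known.
Our main result shows that it is not.

\begin{theorem}\label{t:main}
It is \PSPACE-hard to decide whether a quiver is Banff, and it is \PSPACE-hard to decide whether it is Louise.
More precisely, it is \PSPACE-hard to distinguish Louise quivers from quivers that are not Banff, even among quivers
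\begin{enumerate}
\item whose arrow multiplicities are at most $393$,
\item whose strongly connected components have at most seven vertices, and
\item that are given together with a reddening sequence of linear length.
\end{enumerate}
\end{theorem}

The question in \cite{PS26} assumes that the input is Banff.
A run of the algorithm is a binary tree, which may be large simply because it has many leaves.
The following consequence says that, even on Banff inputs, the size of the tree is not the only obstacle.

\begin{corollary}\label{c:main}
Suppose that $\NP\ne\PSPACE$.
Then no deterministic implementation of the Banff algorithm succeeds on every Banff quiver while spending only polynomial time along each branch of its recursion.
Moreover, neither the Banff property nor its failure has certificates of polynomial size that can be verified in polynomial time.
\end{corollary}

The Banff algorithm can be read as a game.
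One player offers a covering pair, and the other decides which of the two vertices to delete.
We use this game to simulate the Paired SAT game of Gledel, Oijid, Tavenas, and Thomass\'e \cite{GOTT24}, who introduced it to study positional games with a similar division of roles.

The main difficulty is that the first player may take a covering pair from anywhere in an infinite mutation class.
To show that a quiver is \emph{not} Banff, we must control all of these pairs, at every stage of the game.
We do so for a class of quivers that we call \emph{cacti} (Definition~\ref{d:cactus}).
A source of any quiver in the mutation class gives a rigid object with one-dimensional endomorphism ring in the cluster category.
For a cactus in reduced form, we show that every such object is a shift of a vertex from an explicit list (Theorem~\ref{t:bricks}).
The tools are Auslander--Reiten triangles and Iyama--Yoshino reduction \cite{IY08}.
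Jacobian algebras were used earlier by Ladkani \cite{Lad13} to exclude quivers from the related class $\mathcal P$ of Kontsevich and Soibelman.

Our result is a lower bound only.
We do not prove that the Banff property is decidable, and we do not claim that class groups are hard to compute by other means.

Section~\ref{s:bricks} contains the general results on rigid bricks, and Section~\ref{s:cacti} applies them to cacti.
The reduction from Paired SAT is carried out in Section~\ref{s:reduction}.

\section{Preliminaries}

Quivers are finite and have no loops or oriented $2$-cycles.
The arrows from $x$ to $y$ together form an \defit{edge} $x\to y$, and we write $x\xrightarrow{b}y$ if there are exactly $b$ of them.
An edge that lies on no oriented cycle is a \defit{bridge}.
A \defit{component} is always a strongly connected component.

We write $Q\sim Q'$ if the quivers are mutation-equivalent up to isomorphism, and $Q\setminus x$ for the quiver with $x$ deleted.
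Deleting $x$ commutes with mutation at the other vertices.
A quiver is \defit{$3$-divisible} if all its multiplicities are divisible by $3$.
This property is preserved by mutation and deletion.

\subsection{Banff and Louise Quivers}

A \defit{covering pair} is an edge $i\to j$ that is not contained in a bi-infinite directed path.

\begin{definition}
The \defit{Banff} quivers form the smallest class that contains the acyclic quivers, is closed under mutation, and contains $Q$ whenever $Q$ has a covering pair $i\to j$ with $Q\setminus i$ and $Q\setminus j$ in the class.
The \defit{Louise} quivers are defined in the same way, with the additional requirement that $Q\setminus\{i,j\}$ be in the class.
\end{definition}

Every Louise quiver is Banff.
A \defit{move} for $Q$ consists of a quiver $Q'\sim Q$, a source $x$ of $Q'$, and an edge $x\to y$.
Its \defit{first outcome} is $Q'\setminus x$, its \defit{second outcome} is $Q'\setminus y$, and its \defit{joint outcome} is $Q'\setminus\{x,y\}$.
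Outcomes matter only up to mutation equivalence.
If some move has three Louise outcomes, then $Q$ is Louise.
In the other direction, we use the following observation of Ervin and Jackson \cite{EJ23}.

\begin{lemma}\label{l:moves}
A Banff quiver with at least one arrow has a move whose first and second outcomes are Banff.
\end{lemma}

\begin{proof}
After mutating, there is a covering pair $i\to j$ such that deleting either vertex gives a Banff quiver.
Suppose that there is no path from an oriented cycle to $i$.
Then the vertices with a nontrivial path to $i$ span an acyclic subquiver that contains neither $i$ nor $j$.
Mutating them in turn, each as a source, makes $i$ a source and keeps the edge $i\to j$.
Otherwise there is no path from $j$ to an oriented cycle.
Then we can make $j$ a sink in the same way, and one further mutation at $j$ makes it a source.
\end{proof}

\subsection{Reddening Sequences}

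The existence of a reddening sequence is invariant under mutation and passes to full subquivers \cite{M16}.
If every component of $Q$ has a reddening sequence, then a suitable concatenation of these is a reddening sequence of $Q$ \cite[Theorem 4.5 and Remark 4.6]{CL19}.
The next lemma is also standard; compare \cite{CL19,EN25}.

\begin{lemma}\label{l:triangular}
Let $R$ be a set of vertices of $Q$ that is not entered by any arrow from outside.
Apply a sequence of mutations at vertices of $R$.
\begin{enumerate}
\item If $x\in R$ is never mutated, then afterwards no arrow goes from outside $R$ to $x$, and every edge from $x$ to a vertex outside $R$ is still present.
\item If the sequence is a reddening sequence of the subquiver on $R$, then the result is isomorphic to $Q$ with all arrows leaving $R$ reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(b_{ij})$ be the exchange matrix of $Q$, and let $(c_{ij})_{j\in R}$ be the $c$-vector of $i\in R$ after the mutations.
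These vectors are sign-coherent \cite{DWZ10}.
By induction, the signed number of arrows from $i$ to $y\notin R$ is $\sum_{j\in R}c_{ij}b_{jy}$, and the subquiver outside $R$ does not change.
If $x$ is never mutated, then $c_{xx}=1$, so its $c$-vector is nonnegative.
This gives (1).
A reddening sequence turns the framed quiver into the coframed quiver, up to a permutation of $R$ \cite[Proposition 2.10]{BDP14}.
This gives (2).
\end{proof}

\subsection{Cluster Categories}

A \defit{categorification} of $Q$ is a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated category $\cC$ over $\bC$, with shift $\Sigma$, together with a basic cluster-tilting object $T=\bigoplus_iT_i$ indexed by the vertices of $Q$.
We require that, whenever $T'$ is obtained from $T$ by mutations, $\End(T')$ is the Jacobian algebra of a potential on the correspondingly mutated quiver $Q'$.
Such objects $T'$ are \defit{reachable}.
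Arrows $i\to j$ correspond to morphisms $T'_i\to T'_j$.

If $Q$ has a reddening sequence, then a nondegenerate potential on $Q$ has a finite-dimensional Jacobian algebra \cite{DWZ08,DeK20}, and its cluster category is a categorification \cite{Ami09,KY11}.
All quivers that we categorify have reddening sequences.

Objects $X$ and $Y$ are \defit{compatible} if $\Hom(X,\Sigma Y)=0$; this relation is symmetric.
An object is \defit{rigid} if it is compatible with itself, and it is a \defit{brick} if its endomorphism ring is $\bC$.
A \defit{shift} of $X$ is an object $\Sigma^nX$ with $n\in\bZ$.
We use the following facts.

\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=1.2cm]
\item\label{C:shift}
Since $Q$ has a reddening sequence, $\Sigma T$ is reachable \cite{DK08,DeK20}.
Hence all shifts of reachable objects are reachable.

\item\label{C:modules}
The functor $\Hom(T,-)$ induces an equivalence from $\cC/(\Sigma T)$ to the category of finite-dimensional $\End(T)$-modules \cite{KR07}.
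It takes rigid objects to modules without self-extensions \cite{AIR14}.

\item\label{C:AR}
Every indecomposable $Z$ has an Auslander--Reiten triangle $\Sigma Z\to E\to Z\to\Sigma^2Z$.
The multiplicity of an indecomposable $Y$ in $E$ is $\dim\Irr(Y,Z)=\dim\Irr(\Sigma Z,Y)$, where $\Irr$ denotes the space of irreducible maps \cite{Hap88,KR07}.

\item\label{C:connected}
If $T'$ and $T''$ are reachable, with quivers $Q'$ and $Q''$, and $T'_x\cong T''_y$, then $Q'\setminus x\sim Q''\setminus y$.
Indeed, the two seeds share a cluster variable \cite{Pal08}, and the seeds containing a given cluster variable form a connected subgraph of the exchange graph \cite[Theorem 6.2]{CL20}.

\item\label{C:reduction}
Let $K=T_k$.
The objects compatible with $K$, modulo the morphisms that factor through sums of copies of $K$, form a $2$-Calabi--Yau category $\cC'$ \cite[\S4]{IY08}.
Passing to $\cC'$ respects compatibility and mutation, so $\cC'$ is a categorification of $Q\setminus k$.
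We represent its objects by objects of $\cC$ with no summand $K$.
Its shift $\sh1$ is given by triangles
\[
Z\to K^a\to Z\sh1\to\Sigma Z,
\]
whose first two maps are minimal left and right approximations by sums of copies of $K$.
Every triangle $A\to B\to D\to A\sh1$ of $\cC'$ is induced by a triangle $A\to B\oplus K^m\to D\to\Sigma A$ of $\cC$.
\end{enumerate}

Suppose that $x$ is a source of the quiver of a reachable object $T'$.
We then call $T'_x$ a \defit{source object}.
It is a rigid brick, and shifts of source objects are source objects by \ref{C:shift}.
One exchange triangle at $x$ has zero middle term, so mutation replaces $T'_x$ by $\Sigma^{-1}T'_x$.
Dually, mutation at a sink applies $\Sigma$.
The other exchange triangle at the source $x$ has a nonzero connecting morphism in a one-dimensional space, and is therefore the Auslander--Reiten triangle.
Consequently:
\begin{equation}\label{eq:neighbors}
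\parbox{0.85\textwidth}{the neighbors of $x$ correspond to the indecomposables $F$ with $\Irr(T'_x,F)\ne0$, and the edge to $F$ has multiplicity $\dim\Irr(T'_x,F)$.}
\end{equation}

\section{Rigid Bricks}\label{s:bricks}

In this section, $Q$ is a $3$-divisible quiver with a reddening sequence, and $(\cC,T)$ is a categorification.
We show that a rigid brick can be shifted away from any given bridge, and then compare the bricks of $\cC$ with those of a reduction.
We begin with a count of paths.

\begin{lemma}\label{l:count}
Let $K$, $Y$, and $F$ be the summands of a reachable object at vertices $k\xrightarrow{c}y\xrightarrow{b}f$, with $b,c>0$.
Let $e\ge0$ be the number of arrows from $f$ to $k$.
\begin{enumerate}
\item If $Y$ is a brick, then $bce\le b^2+c^2$.
\item The $\End(K)$-module $\Hom(K,F)$ needs at least $bc-e$ generators.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor out the idempotents of all other vertices.
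This gives a Jacobian algebra on three vertices.
If $e=0$, it has no relations and both claims are clear.
Let $e>0$, and also factor out the paths of length at least four.

There are $bce$ cycles of length three at $y$.
The relations among them come from the $b$ derivatives with respect to arrows $y\to f$, each composed with $b$ arrows, and from the $c$ derivatives with respect to arrows $k\to y$, each composed with $c$ arrows.
If $Y$ is a brick, all these cycles vanish, which proves (1).
The $bc$ paths of length two from $k$ to $f$ satisfy at most $e$ independent relations, and the radical of $\End(K)$ annihilates them in the quotient.
This proves (2).
\end{proof}

\subsection{Bricks and Bridges}

\begin{proposition}\label{p:bridge}
Let $u\xrightarrow{b}w$ be a bridge of $Q$.
\begin{enumerate}
\item We have $\dim\Irr(T_u,T_w)\ge b$.
\item If $X$ is a rigid brick that is not a shift of any $T_i$, then some shift of $X$ is compatible with both $T_u$ and $T_w$.
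\end{enumerate}
\end{proposition}

\begin{proof}
A potential is a combination of oriented cycles, so the arrows of the bridge occur in no defining relation of $\End(T)$.
Let $P_i=\Hom(T,T_i)$.
Sorting paths by their last arrow shows that $P_u^b$ is a direct summand of the radical of $P_w$.
Thus $\dim\Irr(P_u,P_w)\ge b$, and (1) follows from \ref{C:modules}.

For (2), let $u_n=\dim\Hom(T_u,\Sigma^nX)$ and $w_n=\dim\Hom(T_w,\Sigma^nX)$.
It suffices to find $n$ with $u_n=w_n=0$, so suppose that there is none.
Apply $\Hom(-,\Sigma^nX)$ to the Auslander--Reiten triangles ending in $T_w$ and starting in $T_u$.
By (1) and $b\ge3$, we obtain
\begin{equation}\label{eq:zigzag}
w_{n-1}+w_n\ge3u_n\qquad\text{and}\qquad u_n+u_{n+1}\ge3w_n .
\end{equation}

Let $\Sigma X\to E\to X\to\Sigma^2X$ be the Auslander--Reiten triangle of $X$.
Since $X$ is rigid, there is an exact sequence
\[
0\to\Hom(X,E)\to\End(X)\to\Hom(X,\Sigma^2X)\to\Hom(X,\Sigma E)\to0 .
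\]
The middle map is a nonzero map between one-dimensional spaces, so the outer terms vanish.
Hence $E$ is compatible with $X$ and $\Sigma X$, and therefore with itself.
Thus $X\oplus E$ and $\Sigma X\oplus E$ are rigid.

For an object $Z$, let $\overline Z$ be the representation $\Hom(T_w,Z)\rightrightarrows\Hom(T_u,Z)$ of the $b$-Kronecker quiver given by the arrows of the bridge.
These arrows occur in no relation, so every self-extension of $\overline Z$ is the restriction of a self-extension of the module $\Hom(T,Z)$.
By \ref{C:modules}, if $Z$ is rigid, then $\overline Z$ has no self-extensions.
A nonzero Kronecker representation without self-extensions is either preprojective or preinjective.
In the first case each of its nonzero summands has larger dimension at $u$ than at $w$, and in the second case smaller dimension.
Call this its \emph{type}.

Since $\Sigma^nX$ is not a summand of $T$, every morphism $T\to\Sigma^nX$ factors through $\Sigma^nE$.
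Hence $\overline{\Sigma^nE}\ne0$.
By the rigidity established above, it has the same type as $\overline{\Sigma^nX}$ and as $\overline{\Sigma^{n+1}X}$.
So all $\overline{\Sigma^nX}$ have the same type.

If $u_n>w_n$ for all $n$, then \eqref{eq:zigzag} gives $u_{n-1}>w_{n-1}>2u_n$ for all $n$.
If $w_n>u_n$ for all $n$, it gives $w_{n+1}>u_{n+1}>2w_n$ for all $n$.
Either way we get an infinite strictly decreasing sequence of positive integers, a contradiction.
\end{proof}

\subsection{Bricks and Reduction}

Fix a vertex $k$, let $K=T_k$, and let $\cC'$ be the reduction from \ref{C:reduction}.
For $Z\in\cC'$, let $z(Z)$ be the minimal number of generators of $\Hom_\cC(K,Z)$ over the local ring $\End(K)$.
In the triangle defining $Z\sh1$ we have $a=z(Z\sh1)$.
So $z(Z\sh1)$ is also the minimal number of generators of $\Hom_\cC(Z,K)$, and $Z\sh1\cong\Sigma Z$ if this number is zero.

A \defit{zigzag of weight $b>0$} is a sequence $(Z_m)_{m\in\bZ}$ of indecomposables of $\cC'$ with
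\[
Z_{m+2}=Z_m\sh{-1}\qquad\text{and}\qquad\dim\Irr_{\cC'}(Z_m,Z_{m+1})=b .
\]
By \ref{C:AR}, every irreducible map between indecomposables extends to a zigzag.
We write $z_m=z(Z_m)$.

\begin{lemma}\label{l:zigzag}
Let $(Z_m)$ be a zigzag of weight $b$.
\begin{enumerate}
\item We have $z_{m-1}+z_{m+1}\ge bz_m$ for all $m$.
\item Suppose that $Z_m$ is a source object of $\cC'$ and a brick in $\cC$. Then $b\ge3$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $z_m>0$, then $z_{m+1}>\frac b2z_m$, and $Z_{m+2}$ is not a brick in $\cC$.
\item If $z_{m-2}>0$, then $z_{m-3}>\frac b2z_{m-2}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Auslander--Reiten triangle of $\cC'$ starting in $Z_{m-1}$ is induced by a triangle $Z_{m-1}\to B\to Z_{m+1}\to\Sigma Z_{m-1}$ of $\cC$, where $Z_m^b$ is a summand of $B$.
The sequence
\[
\Hom(K,Z_{m-1})\to\Hom(K,B)\to\Hom(K,Z_{m+1})\to0
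\]
is exact, and we count generators.

(2) Choose a reachable object of $\cC'$ in which $Z_m$ sits at a source $y$, and add $K$ to obtain a reachable object of $\cC$.
By \eqref{eq:neighbors}, the object $Z_{m+1}$ sits at a vertex $f$ with $y\xrightarrow{b}f$.
In particular $b\ge3$.
Every arrow into $y$ starts at $k$, so the number $c$ of these arrows equals $z_m$.

Suppose that $c>0$, so that $c\ge3$.
Let $e$ be the number of arrows from $f$ to $k$.
Lemma~\ref{l:count} gives
\[
z_{m+1}\ge bc-e\ge bc\Bigl(1-\frac1{b^2}-\frac1{c^2}\Bigr)\ge\frac79\,bc .
\]
Mutation at $y$ replaces $Z_m$ by $Z_{m+2}$.
It produces an oriented triangle $f\xrightarrow{b}y\xrightarrow{c}k\to f$ whose last edge has multiplicity at least $bc-e$.
Since $\frac79b^2c^2>b^2+c^2$, Lemma~\ref{l:count} shows that $Z_{m+2}$ is not a brick.
This proves (i).

For (ii), mutate a reachable object of $\cC'$ in which $Z_{m-2}$ sits at a source.
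Then $Z_m$ sits at a sink, which receives $b$ arrows from the vertex of $Z_{m-1}$.
The modules $\Hom(Z_m,K)$ and $\Hom(Z_{m-1},K)$ need exactly $z_{m-2}$ and $z_{m-3}$ generators, respectively.
So (ii) is the first assertion of (i) in the opposite category.
\end{proof}

In particular, along a zigzag of weight at least three, $z_m<z_{m+1}$ implies $z_{m+1}<z_{m+2}$, and similarly in the other direction.

\begin{proposition}\label{p:reduction}
Let $V$ be a source object of $\cC'$.
If $V$ and $V\sh n$ are both bricks in $\cC$, then $V\sh n$ is a shift of $V$ in $\cC$.
\end{proposition}

\begin{proof}
Choose a reachable object of $\cC'$ in which $V$ sits at a source.
Suppose first that this source has no neighbors.
Then $V\sh2\cong V$, and $V\sh1$ is the mutation of $V$.
After adding $K$, the vertex of $V$ is a source or a sink, so $V\sh1\cong\Sigma^{\pm1}V$.

Otherwise, $V$ lies in a zigzag of weight at least three.
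By symmetry we may assume that $n\ge0$, and we use induction on $n$.
Let $n\ge1$, and index the zigzag so that $Z_0=V\sh n$ and $Z_{2n}=V$.
If $z_0=0$, then $Z_0\cong\Sigma Z_2$.
Hence $Z_2=V\sh{n-1}$ is a brick, and the induction hypothesis applies.

Suppose that $z_0>0$.
Lemma~\ref{l:zigzag}(2)(i) shows that $n\ge2$ and $z_0<z_1$.
Therefore $0<z_0<z_1<z_2<\cdots$.
But Lemma~\ref{l:zigzag}(2)(ii), applied to $Z_{2n}$, gives $z_{2n-3}>z_{2n-2}$, a contradiction.
\end{proof}

\section{Cacti}\label{s:cacti}

We now introduce the quivers on which the game will be played.
They are assembled from two kinds of pieces, shown in Figure~\ref{f:cells}.

\begin{figure}[ht]
\centering
\begin{tikzcd}[row sep=1.6em,column sep=2.4em]
 & a_1\ar[dl,"3"'] & \\
u\ar[rr,"18"] & & w\ar[ul,"3"']\ar[dl,"3"]\\
 & a_2\ar[ul,"3"] &
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[row sep=2.4em,column sep=1.8em]
 & s\ar[dl,"33"'] & \\
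o\ar[rr,"393"'] & & r\ar[ul,"12"']
\end{tikzcd}
\caption{A tight book with two apices, and a gate.}
\label{f:cells}
\end{figure}

\begin{definition}\label{d:cells}
\begin{enumerate}
\item A \defit{book} consists of a \defit{spine} $u\xrightarrow{d}w$, of $t\ge1$ \defit{apices} $a$ with $w\xrightarrow3a\xrightarrow3u$, and of any number of \defit{flat vertices} $j$ with $u\xrightarrow3j\xrightarrow3w$.
We require $d\ge9t$.
The book is \defit{tight} if $d=9t$, and \defit{slack} otherwise.
\item A \defit{gate} is an oriented triangle, in either direction, on vertices $o$, $r$, and $s$.
It has $393$ arrows between $o$ and $r$, $12$ between $r$ and $s$, and $33$ between $s$ and $o$.
\end{enumerate}
The \defit{inner} vertices are the apices of a book and all three vertices of a gate.
The \defit{critical} vertices are the apices of a book and the vertex $s$ of a gate.
\end{definition}

\begin{definition}\label{d:cactus}
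A \defit{cactus} is a $3$-divisible quiver with a family of full subquivers, called \defit{cells}, each of which is a book or a gate, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the bipartite incidence graph of cells and vertices is a forest,
\item every edge that belongs to no cell is a bridge,
\item every vertex is inner in at most one cell, and
\item the vertex $r$ of a gate has no neighbors outside the gate.
\end{enumerate}
A vertex that is inner in no cell is \defit{outer}.
\end{definition}

By (i) and (ii), an oriented cycle without repeated vertices lies in a single cell.
It follows that deleting a vertex from a cactus gives a cactus, where a cell that has become acyclic is discarded.
The opposite of a cactus is also a cactus.

A critical vertex is \defit{bare} if it has no neighbors outside the cell in which it is critical.
A cactus is \defit{reduced} if it has no bare critical vertices.
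Bare critical vertices can be removed by two operations.
\begin{itemize}
\item \defit{Flattening}: mutation at a bare apex turns it into a flat vertex and lowers $d$ by $9$.
If it was the last apex, the book becomes acyclic and is discarded.
\item \defit{Opening}: if the vertex $s$ of a gate is bare, we mutate at $s$ and then at $r$.
The multiplicity $393$ becomes $33\cdot12-393=3$, and then $33$ becomes $12\cdot3-33=3$.
The gate turns into a slack book with apex $o$ and a spine of multiplicity $12$ between $r$ and $s$.
\end{itemize}
Neither operation changes an edge outside the cell, and both decrease the number of inner vertices.
So repeating them leads to a reduced cactus.

\subsection{Moves in a Cactus}

Call a cell \defit{free} if its inner vertices lie in no other cell.
Every component with more than one vertex is a union of cells and contains a free cell.
Indeed, from a cell that is not free we can pass through one of its inner vertices to another cell.
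By (iii) this walk never backtracks, so by (i) it ends.
A free gate is an entire component.

\begin{lemma}\label{l:reddening}
Every cactus has a reddening sequence.
\end{lemma}

\begin{proof}
We use induction on the number of cells, and we may assume that the cactus is a single component with more than one vertex.
If it is a gate, then opening and flattening make it acyclic.
Otherwise it contains a free book.
The apices of this book are bare, and flattening them removes a cell.
\end{proof}

Let $B$ be a component of a cactus, and let $R$ be the set of vertices outside $B$ that have a path to $B$.
By Lemmas~\ref{l:triangular} and~\ref{l:reddening}, mutations in $R$ reverse all arrows leaving $R$.
Afterwards no arrow enters $B$.
We call this \defit{raising} $B$, and the dual operation \defit{lowering} $B$.
Both keep the cells and only reverse some bridges.

\begin{lemma}\label{l:source}
Let $x$ be an outer vertex of a cactus $Q$.
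There is a sequence of mutations avoiding $x$ after which $x$ is a source.
If $x\to y$ is a bridge or the spine of a slack book, and $y$ is outer, then the sequence can be chosen to avoid $y$ and to end with an edge $x\to y$.
\end{lemma}

\begin{proof}
We use induction on the number of cells.
Raise the component $B$ of $x$, which mutates neither $x$ nor $y$.
If $B=\{x\}$, we are done.
Otherwise $B$ is not a gate, so it contains a free book.
Regard $B$ as a cactus by itself, and flatten all apices of this book.
If $y\in B$, the edge $x\to y$ is afterwards still a slack spine or has become a bridge.
By induction, further mutations make $x$ a source of $B$, with the required properties if $y\in B$.
Now carry out the same mutations in the whole quiver and apply Lemma~\ref{l:triangular}(1).
\end{proof}

For certain vertices we need a list of all the moves.
Call an outer vertex $x$ \defit{simple} if either
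\begin{itemize}
\item $x$ lies in no cell, or
\item $x$ is a spine vertex of a tight book without flat vertices, and neither $x$ nor any apex of this book lies in another cell.
\end{itemize}
Let $\widetilde Q$ be obtained from $Q$ by lowering the component of $x$ if $x$ is the head of a spine, and by raising it otherwise.

In the second case, let $\bar x$ be the other spine vertex and let $a$ be an apex.
The \defit{transfer of $a$ to $\bar x$} is the cactus $\widetilde Q_a$ obtained from $\widetilde Q$ as follows.
For every arrow between $a$ and a vertex $y$ outside the book, add three arrows between $\bar x$ and $y$, in the same direction.
Then delete $a$ and lower the multiplicity of the spine by $9$.
Thus $\bar x$ inherits all the outside neighbors of $a$.

\begin{lemma}\label{l:list}
Let $x$ be a simple vertex of a cactus $Q$.
There is a reachable object in which a shift of $T_x$ sits at a source, such that the moves at this source are exactly the following.
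\begin{enumerate}
\item For each vertex $y$ joined to $x$ by a bridge, a \defit{deletion move}, with outcomes $\widetilde Q\setminus x$, $\widetilde Q\setminus y$, and $\widetilde Q\setminus\{x,y\}$.
\item If $x$ lies in a book, for each of its apices $a$, a \defit{transfer move}, with outcomes $\widetilde Q\setminus x$, $\widetilde Q_a$, and $\widetilde Q_a\setminus x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ lies in no cell, it is a source of $\widetilde Q$.
Suppose that $x$ is the tail of a spine.
In $\widetilde Q$, all bridges at the book point away from it.
Mutate at all the apices, which are pairwise non-adjacent.
The spine disappears, and $x$ becomes a source whose neighbors are the mutated apices and its neighbors along bridges.
After deleting one or two vertices, we undo the mutations at the apices that remain.
Since $\mu_a(\widetilde Q)\setminus a=\widetilde Q_a$, this gives the stated outcomes.

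If $x$ is the head of a spine, the dual argument makes it a sink.
A mutation at $x$ then makes it a source and replaces $T_x$ by $\Sigma T_x$.
This does not change the mutation classes of the outcomes.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{t:bricks}
In a categorification of a reduced cactus, every rigid brick is a shift of $T_x$ for some outer vertex $x$.
\end{theorem}

\begin{proof}
We prove a stronger statement by induction on the number of vertices:
\emph{if $Q$ is any cactus, and $X$ is a rigid brick that is compatible with $T_y$ for every bare critical vertex $y$, then $X$ is a shift of $T_x$ for an outer vertex $x$.}

Inner vertices do not give bricks, by Lemma~\ref{l:count}(1).
For an apex this follows from $3\cdot3\cdot d>3^2+3^2$, and for the three vertices of a gate from
\[
393\cdot12\cdot33=155628>155538=393^2+33^2 .
\]
So we are done if $X$ is a shift of some $T_i$.
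If $Q$ has no arrows, this is always the case, by \ref{C:modules}.
From now on, assume that $Q$ has an arrow and that $X$ is not a shift of any $T_i$.

\medskip\noindent
\textbf{Step 1: Choosing a vertex to delete.}
We find a vertex $k$, and replace $X$ by a shift, so that
\begin{itemize}
\item either $Q$ has no cells, or $k$ is critical and lies in only one cell, and
\item $X$ is compatible with $T_k$, and with $T_y$ for every bare critical vertex $y$ of $Q\setminus k$.
\end{itemize}
Note first that deleting a critical vertex $k$ cannot make another vertex $y$ of the same cell newly bare.
For if $y$ is a neighbor of $k$ there and is critical in a different cell, then $y$ is a spine vertex and remains adjacent to the other spine vertex.
Also, a vertex has at least two neighbors in each cell containing it.
There are four cases.

If $Q$ has a bare critical vertex, let $k$ be such a vertex, and keep $X$.

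If there is none, but some critical vertex $k$ has exactly one neighbor $y$ outside its cell, then $k$ and $y$ are joined by a bridge.
Only $y$ can be a bare critical vertex of $Q\setminus k$.
By Proposition~\ref{p:bridge}, we can shift $X$ to be compatible with $T_k$ and $T_y$.

If $Q$ has cells and every critical vertex has at least two neighbors outside its cell, let $k$ be a critical vertex of a free cell.
Then $Q\setminus k$ is reduced, and we apply Proposition~\ref{p:bridge} to any bridge at $k$.

If $Q$ has no cells, we apply Proposition~\ref{p:bridge} to any edge, and let $k$ be one of its ends.

\medskip\noindent
\textbf{Step 2: Applying the induction hypothesis.}
The object $X$ is a rigid brick in the reduction $\cC'$ at $K=T_k$.
By induction, $X\cong T_v\sh n$ for an outer vertex $v$ of $Q\setminus k$.
By Lemma~\ref{l:source}, the object $T_v$ is a source object of $\cC'$.
If $v$ were outer in $Q$, then $T_v$ would be a brick in $\cC$ by the same lemma.
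Proposition~\ref{p:reduction} would then make $X$ a shift of $T_v$, which we have excluded.
So $v$ is inner in $Q$.
This means that $k$ is the vertex $s$ of a gate, and that $v$ is one of its other two vertices.

\medskip\noindent
\textbf{Step 3: The case of a gate.}
Write the gate as $k\to v_1\to v_2\to k$.
In $Q\setminus k$, the vertices $v_1$ and $v_2$ are outer and $v_1\to v_2$ is a bridge.
By Proposition~\ref{p:bridge}(1), there is a zigzag of weight $b\ge393$ with $Z_1=T_{v_1}$ and $Z_2=T_{v_2}$.
All its members are source objects of $\cC'$, and $X\cong Z_m$ for some $m$.

Because $k$ lies in no other cell, every path from $k$ to $v_1$ leaves $k$ along the edge $k\to v_1$.
Because $T_{v_1}$ is a brick in $\cC'$, each of its endomorphisms is a scalar plus a morphism factoring through copies of $K$.
Hence the arrows $k\to v_1$ minimally generate $\Hom(K,T_{v_1})$ over $\End(K)$.
Dually, the arrows $v_2\to k$ minimally generate $\Hom(T_{v_2},K)$.
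Thus $\{z_0,z_1\}=\{12,33\}$, and Lemma~\ref{l:zigzag}(1) gives
\[
\cdots>z_{-2}>z_{-1}>z_0>0\qquad\text{and}\qquad0<z_1<z_2<z_3<\cdots .
\]
Since $Z_m$ is a brick in $\cC$, Lemma~\ref{l:zigzag}(2) gives $z_{m+1}>196z_m$ and $z_{m-3}>196z_{m-2}$.
The first inequality forces $m\ge1$, and the second forces $m\le2$.
So $X$ is $T_{v_1}$ or $T_{v_2}$, a contradiction.
\end{proof}

The next result is the form in which we use the classification.
It no longer refers to categories.

\begin{corollary}\label{c:all-moves}
For every move for a reduced cactus $Q$, there is an outer vertex $x$ such that the first outcome is mutation-equivalent to $Q\setminus x$.
Moreover, if $x$ is simple, then the second outcome is mutation-equivalent to that of a deletion move or a transfer move at $x$.
\end{corollary}

\begin{proof}
Let the move be given by an edge $x'\to y'$ in the quiver of a reachable object $T'$.
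By Theorem~\ref{t:bricks}, the source object $T'_{x'}$ is a shift of $T_x$ for an outer vertex $x$.
By \ref{C:shift}, we may replace $T'$ by any of its shifts.
So the first claim follows from \ref{C:connected}.

If $x$ is simple, let $T''$ be the object from Lemma~\ref{l:list}, and shift $T'$ so that $T'_{x'}$ is the distinguished source object of $T''$.
By \eqref{eq:neighbors}, the summand $T'_{y'}$ also sits at a neighbor of that source in $T''$.
Apply \ref{C:connected} again.
\end{proof}

\begin{example}
Join the critical vertices of two disjoint gates by three parallel arrows.
The result is a reduced cactus without outer vertices.
It has a reddening sequence, but there is no move for it, so it is not Banff.
\end{example}

\section{The Reduction}\label{s:reduction}

An instance of \defit{Paired SAT} is a $3$-CNF formula $\varphi$ in pairs of variables $(\xi_1,\eta_1),\dots,(\xi_n,\eta_n)$.
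In each round, Satisfier selects a pair that has not been played and sets $\xi_g\in\{0,1\}$, after which Falsifier sets $\eta_g\in\{0,1\}$.
Satisfier wins if the final assignment satisfies $\varphi$.

\begin{theorem}[{Gledel, Oijid, Tavenas, and Thomass\'e \cite{GOTT24}}]\label{t:paired}
Deciding whether Satisfier has a winning strategy in Paired SAT is \PSPACE-complete.
\end{theorem}

\subsection{The Quiver of a Formula}

We construct a cactus $Q_\varphi$.
To \emph{join} two vertices means to put three parallel arrows between them, with the direction to be fixed at the end.

\medskip\noindent
\textbf{Gadgets.}
For each pair $(\xi_g,\eta_g)$, take three disjoint tight books without flat vertices, indexed by $h\in\bZ/3\bZ$.
Book $h$ has the spine $u_h\xrightarrow{18}w_h$ and two apices $a_h^0$ and $a_h^1$.
Join $a_h^\varepsilon$ to $a_{h'}^\varepsilon$ for all $h\ne h'$ and $\varepsilon\in\{0,1\}$.
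These twelve vertices form the \defit{gadget} of the pair, and the union of all gadgets is the \defit{board}.
A \defit{triple} of the gadget is a set
\[
\{v,\ a_h^\varepsilon,\ a_{h'}^{1-\varepsilon}\}\qquad\text{with }v\in\{u_h,w_h\}\text{ and }h'\ne h .
\]
Writing $h'=h+1+\delta$ with $\delta\in\{0,1\}$, we say that the triple has the \defit{value} $(\xi_g,\eta_g)=(\varepsilon,\delta)$.
There are $24$ triples, and every value occurs.

\medskip\noindent
\textbf{Locks.}
Take a clause of $\varphi$.
For each pair with a variable in the clause, choose one triple in its gadget, in such a way that the values make the clause false.
For every clause and every such choice we add a \defit{lock}.
Its \defit{marks} are the vertices of the chosen triples; let $\ell\in\{3,6,9\}$ be their number.
The lock consists of $2\ell$ gates $(o_i,r_i,s_i)$, indexed by $i\in\bZ/2\ell\bZ$ and linked in a ring as follows.
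\begin{itemize}
\item For even $i$, join $o_i$ to $s_{i+1}$.
\item For odd $i$, add a tight book with spine $o_i\xrightarrow9s_{i+1}$ and one new apex $p_i$, called a \defit{port}.
\end{itemize}
Match the $\ell$ ports with the $\ell$ marks, and join each port to its mark.

\medskip
Without the joins, the quiver is a disjoint union of books on four vertices and of pieces on seven vertices, each consisting of two gates and a port.
Order these pieces linearly, and direct each join from the earlier piece to the later one.
The pieces are then the components and the joins are bridges.
The result $Q_\varphi$ is a reduced cactus, computable from $\varphi$ in polynomial time.
In what follows, the directions of bridges play no role.
We therefore use the same names for vertices after raising or lowering.

The idea is that a lock can be dismantled once one of its ports is bare, but not before.
The opponent of the Banff algorithm therefore tries to keep all marks of some lock on the board.
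The first transfer in a gadget lets the opponent keep a triple.
The algorithm decides which apex is transferred, and thereby $\xi_g$; the opponent then chooses $h'$, and thereby $\eta_g$.

\subsection{When Satisfier Wins}

\begin{proposition}\label{p:yes}
If Satisfier has a winning strategy for $\varphi$, then $Q_\varphi$ is Louise.
\end{proposition}

\begin{proof}
We repeatedly choose a move, and an opponent chooses one of its three outcomes.
Between moves we may mutate freely.
It suffices to show that we can always reach an acyclic quiver.

\medskip\noindent
\textbf{Phase 1: The board.}
Initially each vertex of the board \emph{carries} itself.
When an apex is transferred, the receiving vertex also carries that apex from then on.
A vertex of the original board \emph{survives} if it is carried by a remaining vertex.
Throughout this phase, the carriers of two joined apices are adjacent, and a port has a neighbor on the board only if its mark survives.

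Suppose that Satisfier's strategy selects the pair $g$ and sets $\xi_g=\varepsilon$.
In each of the three books of this gadget, play the transfer move at $u_h$ for $a_h^\varepsilon$.
If $u_h$ is still present, follow it by the transfer move at $u_h$ for $a_h^{1-\varepsilon}$.
The gadget now contains no cells.
Play deletion moves along its edges until it has no edges left.
We claim that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\varepsilon'\in\{0,1\}$, at most one of the three vertices $a_h^{\varepsilon'}$ survives.
\item If $a_h^{1-\varepsilon}$ survives together with $u_h$ or $w_h$, then $a_h^\varepsilon$ survives.
\end{enumerate}
Claim (a) holds because the carriers are adjacent.
For (b), if both apices of book $h$ were transferred, then they have the same carrier.
Otherwise $u_h$ was deleted while $a_h^{1-\varepsilon}$ remained adjacent to $w_h$, and the hypothesis of (b) fails.

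If a triple $\{v,a_h^{1-\varepsilon},a_{h'}^\varepsilon\}$ survived, then $a_h^\varepsilon$ would survive by (b), contradicting (a).
So every surviving triple has $\xi_g=\varepsilon$.
By (a), all surviving triples also give the same value to $\eta_g$.
We take this value as Falsifier's reply, or an arbitrary value if no triple survives, and continue with Satisfier's strategy.

At the end, the assignment satisfies $\varphi$ and agrees with all surviving triples.
Hence every lock has a mark that does not survive, and so has a bare port.
The board contains no cells, and the locks are unchanged.

\medskip\noindent
\textbf{Phase 2: The locks.}
We remove the cells of the locks one lock at a time.
Flatten a bare port $p_{i-1}$.
Then gate $i$ has the following property.
\begin{equation}\label{eq:exposed}
\text{The neighbors of $s_i$ outside its gate lie in no cell.}
\end{equation}

Whenever \eqref{eq:exposed} holds, we can remove gate $i$.
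Play deletion moves between these neighbors and $s_i$, until $s_i$ is deleted or bare.
If it is bare, open the gate.
By Lemma~\ref{l:source}, there is a move along the spine of the resulting slack book, whose outcomes are obtained by deleting $r_i$, $s_i$, or both.
In all cases the cell is gone and $o_i$ remains.

If $i$ is even, then $o_i$ now lies in no cell, so \eqref{eq:exposed} holds for $i+1$.
If $i$ is odd and the ring is not finished, then $o_i$ is simple, and we play the transfer move at $o_i$ for $p_i$.
In all three outcomes this book is gone.
The neighbors of $s_{i+1}$ outside its gate are then either $p_i$ or vertices of the board, so again \eqref{eq:exposed} holds for $i+1$.

Going once around the ring removes all cells of the lock.
The other locks are unchanged and keep their bare ports.
After the last lock, we have a cactus without cells, that is, an acyclic quiver.
\end{proof}

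\subsection{When Falsifier Wins}

A \defit{record} consists of a position of Paired SAT, between two rounds, from which Falsifier has a winning strategy, together with a chosen triple for each pair played so far that has the value played.
A lock is \defit{active} if each of its triples that lies in a played gadget is the chosen one.
There is always an active lock: complete the play so that some clause becomes false, and choose triples with the corresponding values.

\begin{definition}
A cactus on a subset of the vertices of $Q_\varphi$ is \defit{good} if there are a record and a set of vertices in the played gadgets, called \defit{keepers}, such that the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=1.2cm]
\item\label{G:board} A vertex of a gadget is adjacent only to vertices of the same gadget and to ports.
A cell that meets the board is contained in one of the original books of the board.
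\item\label{G:unplayed} The unplayed gadgets, with their cells, are as in $Q_\varphi$, up to the directions of bridges.
\item\label{G:locks} The same is true of the active locks, except that some ports may have been deleted.
Each remaining port of an active lock is adjacent to its mark if the mark lies in an unplayed gadget, and to a keeper otherwise.
\item\label{G:keepers} The keepers are pairwise non-adjacent, and each of them is an apex or a simple vertex.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:no}
No good cactus is Banff.
In particular, if Falsifier has a winning strategy for $\varphi$, then $Q_\varphi$ is not Banff.
\end{proposition}

\begin{proof}
The second claim follows from the first, since $Q_\varphi$ is then good with no pair played.
Suppose that $Q$ is a good Banff cactus with as few vertices as possible.

We may assume that $Q$ is reduced.
Indeed, by \ref{G:unplayed} and \ref{G:locks}, no bare critical vertex lies in an unplayed gadget or an active lock.
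A bare apex is adjacent to no port of an active lock if it lies on the board, so we may remove it from the set of keepers.
Flattening and opening then preserve all four conditions.

Since there is an active lock, $Q$ has an arrow.
By Lemma~\ref{l:moves}, there is a move whose first and second outcomes are Banff.
Let $x$ be the outer vertex provided by Corollary~\ref{c:all-moves}.
All vertices of an active lock are inner, so $x$ lies in no active lock.
We show that one of the two outcomes is mutation-equivalent to a good cactus, contradicting minimality.

\medskip\noindent
\textbf{Case 1: $x$ is not a keeper and lies in no unplayed gadget.}
Then the first outcome $Q\setminus x$ is good, with the same record and keepers.

\medskip
In the remaining cases, $x$ is a keeper or a spine vertex of an unplayed gadget.
So $x$ is simple, and the second outcome is given by Lemma~\ref{l:list}.

\medskip\noindent
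\textbf{Case 2: The second outcome is $\widetilde Q\setminus y$, where $y$ is joined to $x$ by a bridge.}
By \ref{G:board}, \ref{G:unplayed}, and \ref{G:keepers}, the vertex $y$ is either a port or a vertex of a played gadget that is not a keeper.
Deleting it preserves all four conditions.

\medskip\noindent
\textbf{Case 3: $x$ is a keeper, and the second outcome is a transfer of $a$ to $\bar x$.}
Both $a$ and $\bar x$ are adjacent to $x$, so they are not keepers.
The transfer deletes $a$, creates edges only at $\bar x$, and leaves the book tight or removes it.
Hence all four conditions are preserved.

\medskip\noindent
\textbf{Case 4: $x$ lies in an unplayed gadget, and the second outcome is a transfer of $a_h^\varepsilon$ to $\bar x$.}
Let $(\xi_g,\eta_g)$ be the pair of this gadget.
Let Satisfier play $\xi_g=\varepsilon$, and let $\eta_g=\delta$ be a winning reply of Falsifier.
Put $h'=h+1+\delta$, and extend the record by the triple
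\[
\{\bar x,\ a_h^\varepsilon,\ a_{h'}^{1-\varepsilon}\}.
\]
Add $\bar x$ and $a_{h'}^{1-\varepsilon}$ to the keepers.

After the transfer, the neighbors of $\bar x$ in the gadget are $x$, $a_h^{1-\varepsilon}$, and the two apices $a_{h''}^\varepsilon$ with $h''\ne h$.
So the new keepers are not adjacent.
Moreover, $\bar x$ is simple and $a_{h'}^{1-\varepsilon}$ is an apex, which gives \ref{G:keepers}.
If a lock is still active, its marks in this gadget belong to the chosen triple.
The remaining ports with mark $\bar x$ or $a_h^\varepsilon$ are now adjacent to $\bar x$, and those with mark $a_{h'}^{1-\varepsilon}$ are adjacent to that vertex.
This gives \ref{G:locks}.
Conditions \ref{G:board} and \ref{G:unplayed} are unaffected, so the second outcome is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:yes} and~\ref{p:no}, the quiver $Q_\varphi$ is Louise if Satisfier wins, and it is not Banff otherwise.
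So the hardness follows from Theorem~\ref{t:paired}.
The multiplicities of $Q_\varphi$ are at most $393$.
Up to isomorphism, only finitely many quivers occur as components, each on four or seven vertices.
Each has a reddening sequence by Lemma~\ref{l:reddening}, and concatenating these gives one of linear length for $Q_\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Certificates for the Banff property, or for its failure, would place a \PSPACE-hard problem in \NP\ or in coNP.
Either implies $\NP=\PSPACE$.

Now suppose that an implementation as in the statement exists.
Along a branch, it writes down mutations, the resulting quivers, and a covering pair.
It is then told which of the two vertices to delete, and continues.
Let $q$ be a polynomial that bounds the total time along each branch on Banff inputs.
A quiver with $N$ vertices is Banff if and only if, for each of the $2^N$ sequences of choices, the implementation produces within the time bound $q$ a legal branch that ends in an acyclic quiver.
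Each branch can be checked in polynomial time.
So the Banff property is in coNP, and again $\NP=\PSPACE$.
\end{proof}

\section{Final Observations}

\subsection{The Choice of a Covering Pair}

In the proof of Proposition~\ref{p:yes}, each covering pair is found after a linear number of mutations.
The hardness in Theorem~\ref{t:main} thus does not come from a long search through the mutation class.
It comes from deciding which covering pair to use.

A wrong choice can be fatal.
Let $\varphi$ consist of the single clause $\xi_1$.
Then $Q_\varphi$ is Louise.
But transferring an apex $a_h^0$ gives a good cactus, as in Case~4 above, and this outcome is not Banff.
An implementation that commits to the first covering pair it finds, such as the pseudocode in \cite[\S5.2]{PS26}, can therefore fail to terminate on a Banff input, depending on the order of its search.
Running the searches for all covering pairs in parallel avoids this.

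\subsection{Open Questions}

The recursion of the Banff algorithm has linear depth, which makes \PSPACE\ a natural candidate for its exact complexity.
However, for general quivers we have no bound on the distance to a covering pair.

\begin{question}
Is the Banff property decidable? Is it in \PSPACE?
\end{question}

Our lower bound concerns the cover from which the algorithms of \cite{PS26} start.
It does not exclude a faster method that avoids this cover.

\begin{question}
Can the class group of a Banff cluster algebra over $\mathbb Q$ be computed from its exchange matrix in polynomial time?
\end{question}

\end{document}
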